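\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gal}{\mathsf{Gal}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}[2]{\overline{#1}^{\,\Fc}_{#2}}

\begin{document}

\title[Hopf formulae for an arbitrary regular-epi reflection]{Hopf formulae for the fundamental groups of an arbitrary regular-epi reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hopf formula in terms of commutators and closure operators is proved, in every degree, for the fundamental groups determined by an arbitrary regular-epi reflective subcategory. The reflector need not be admissible or protoadditive, nor preserve any pullbacks. In a semi-abelian category these fundamental groups are quotients of the homology objects of the Birkhoff subcategory generated by the coefficients, and for torsion-free coefficients they are exactly the torsion-free reflections of the homology objects. Counterexamples show that the simpler formula known for protoadditive reflectors fails in general.
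\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to describe the fundamental groups, in all degrees, with coefficients in \emph{any} regular-epi reflective subcategory, and to compare them with homology.

We begin with what is known. If $P\to B$ is a free presentation of a group, with kernel $K$, Hopf's formula expresses $H_2(B,\ZZ)$ as $(K\wedge[P,P])/[K,P]$. Janelidze \cite{J4} interpreted this quotient as a fundamental group in the sense of categorical Galois theory \cite{J}. The higher formulae of Brown and Ellis \cite{BE,DIP} were extended to Birkhoff subcategories of semi-abelian categories in \cite{EGV,Ev}. Duckerts-Antoine, Everaert and Gran \cite[Theorem 7.4]{DEG} then considered inclusions $\Fc\subseteq\Bc\subseteq\Ac$, with $\Ac$ semi-abelian, $\Bc$ Birkhoff, and $\Fc$ an admissible regular-epi reflective subcategory of $\Bc$ with protoadditive reflector. They obtained
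\begin{equation}\label{old}
\pi_1(B)\cong\frac{K\wedge\cl{([P,P]_{\Bc})}{P}}{\cl{([K,P]_{\Bc})}{K}},
\end{equation}
where the bar is the homological closure \cite{BG} determined by $\Fc$.

The most general result we know of is due to Duckerts-Antoine \cite{D}. He treats all degrees, allows descent-exact homological categories, and does not use admissibility. His hypothesis is that
\begin{itemize}
\item[$(*)$] the reflector preserves pullbacks of split epimorphisms along regular epimorphisms.
\end{itemize}
This holds for Birkhoff reflectors, for protoadditive ones and for their composites. He derives the higher analogues of \eqref{old} when a reflector satisfying $(*)$ is followed by a protoadditive one. Higher normal extensions for composite reflections are also studied in \cite{EG}, while the recent comparisons with \v Cech derived functors \cite{CE,AV} concern Birkhoff reflectors. Condition $(*)$ is a real restriction: it already fails for torsion-free metabelian groups.

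We remove this hypothesis. Let $f$ be an $n$-fold projective presentation of $B$ with top vertex $P$, let $K$ be the intersection of its $n$ initial kernels, and let $\Box(f)\leq P^{2^n}$ be the object of $n$-cubes of its $n$ initial kernel pairs. Write $[f]_\Bc$ for the higher relative commutator, which is $[K,P]_\Bc$ when $n=1$. Our first main result, Theorem \ref{general}, says that for \emph{all} regular-epi reflective subcategories $\Fc\subseteq\Bc$
\begin{equation}\label{new}
\pi_n(B)\cong\frac{K\wedge\cl{([P,P]_{\Bc})}{P}}{K\wedge\cl{([f]_{\Bc})}{\Box(f)}}.
\end{equation}
It holds in the descent-exact homological setting. Part of the work is to show that the left-hand side still makes sense: normal extensions remain reflective in each degree (Proposition \ref{reflection}), the Galois group of a normalised presentation is an invariant (Theorem \ref{invariant}), and the Galois groupoid still classifies central extensions (Proposition \ref{galois}).

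Our second main result, Theorem \ref{hull}, concerns a semi-abelian $\Ac$ and the smallest Birkhoff subcategory $\Bc$ containing $\Fc$. It shows that $\pi_n(B)$ is always a quotient of the homology object $H_{n+1}(B,\Bc)$, and that the closure in the denominator of \eqref{new} may often be taken in a smaller object.
\begin{itemize}
\item If $\Fc$ is admissible, it may be taken in the semidirect product $K\rtimes P$.
\item If $\Fc$ is torsion-free in $\Bc$, it may be taken in $K$. Thus \eqref{old} holds in all degrees without protoadditivity, and moreover $\pi_n(B)$ is the reflection of $H_{n+1}(B,\Bc)$ into $\Fc$.
\end{itemize}

It is natural to hope that \eqref{old} itself holds for every admissible $\Fc$, for a well-chosen $\Bc$. The last section shows that this is false, already for a group of order $100$. It also shows that, without admissibility, $\Box(f)$ cannot be replaced by $K\rtimes P$.

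The objects $\Box(f)$ come from \cite{DIP,RV}. Direct proofs of the invariance of higher Hopf formulae go back to \cite{Ev}. The use of descent to normalise an extension, and the restriction to split epimorphisms in the Galois theorem, are ideas from \cite{DE,D}.

\section{Homological categories and closure operators}

Throughout, $\Ac$ is a homological category, that is, a pointed, regular and protomodular one. We write $K[f]$ and $R[f]$ for the kernel and the kernel pair of a morphism $f$, and ``normal subobject'' means kernel. We argue with elements, as Barr's embedding theorem for regular categories permits. The following facts can be found in \cite{BB}.
\begin{itemize}
\item[(H1)] A regular epimorphism is the cokernel of its kernel, and a morphism with zero kernel is a monomorphism. Equivalence relations on an object are ordered in the same way as their classes of $0$.
\item[(H2)] Reflexive relations are equivalence relations. Every relation is difunctional: if it contains $(x,y')$, $(x,y)$ and $(x',y)$, then it contains $(x',y')$.
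\item[(H3)] The middle object of a split short exact sequence is the join of the kernel and the section. In particular, a finite product is the join of its factors.
\item[(H4)] In a morphism of short exact sequences, the right-hand square is a pullback if and only if the morphism between the kernels is invertible.
\end{itemize}
If $\Ac$ is semi-abelian, then in addition equivalence relations are effective, and regular epimorphisms take normal subobjects to normal subobjects.

Fix a full replete regular-epi reflective subcategory $\Fc$ of $\Ac$, with reflector $F$ and unit $\eta$. It is closed under limits and subobjects. Put $T(A)=K[\eta_A]$; this defines a subfunctor of the identity. The \emph{closure} $\cl{N}{A}$ of a normal subobject $N$ of $A$ is the inverse image of $T(A/N)$. The subcategory $\Fc$ is
\begin{itemize}
\item \emph{Birkhoff} if it is closed under regular quotients;
\item \emph{torsion-free} if $TT=T$;
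\item \emph{admissible} if, for each object $C$ and each regular epimorphism $Z\to F(C)$ in $\Fc$, the projection $C\times_{F(C)}Z\to Z$ is the reflection of its domain.
\end{itemize}
A functor is \emph{protoadditive} if it preserves split short exact sequences.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $q\colon A\to A'$ is a regular epimorphism with $K[q]\leq T(A)$, then $q^{-1}T(A')=T(A)$.
\item Let $p\colon Y\to Y'$ be a regular epimorphism, and let $e$, $e'$ be idempotents with $pe=e'p$. Then $p(K[e])=K[e']$.
\item $F$ preserves a split short exact sequence $0\to C\to Y\to Z\to0$ if and only if $T(C)=C\wedge T(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The unit $\eta_A$ factors through the epimorphism $q$, and the factorisation has the universal property of $\eta_{A'}$.

(2) Suppose that $py\in K[e']$. The image of $\langle p,e\rangle$ contains $(py,ey)$, $(0,ey)$ and $(0,0)$. Hence it contains $(py,0)$.

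(3) By (2), applied to $\eta_Y$, the comparison from $F(C)$ to the kernel of $F(Y)\to F(Z)$ is a regular epimorphism. Its kernel is $(C\wedge T(Y))/T(C)$.
\end{proof}

\section{Higher extensions and normal extensions}

\noindent\textbf{Convention.} \emph{We fix a class $\Ec$ of regular epimorphisms which contains the isomorphisms, is closed under composition and under pullback, and contains $v$ whenever it contains a composite $vu$. We assume that pulling back along a morphism of $\Ec$ is monadic, as a functor between the categories of morphisms in $\Ec$ over its codomain and over its domain. Projectivity refers to $\Ec$.}

\smallskip
These are the axioms (E1)--(E4) and (M) of \cite{D}. They hold for all regular epimorphisms in any descent-exact homological category, in particular in any semi-abelian category.

An \emph{$n$-cube} $f$ consists of objects $f_S$, for $S\subseteq[n]=\{1,\dots,n\}$, with compatible morphisms $f_S\to f_{S'}$ for $S'\subseteq S$. Its \emph{top} is $A=f_{[n]}$ and its \emph{base} is $f_\emptyset$. It is an \emph{$n$-extension} of its base if the comparison
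\[
l_S\colon f_S\longrightarrow L_Sf=\lim_{S'\subsetneq S}f_{S'}
\]
lies in $\Ec$ for each $S\neq\emptyset$; see \cite{EGoV} for the equivalence with the inductive definition. It is an \emph{$n$-presentation} if, moreover, $f_S$ is projective for each $S\ne\emptyset$. When there are enough projectives, presentations are constructed by induction on $|S|$.

For $i\in[n]$ we may view $f$ as a morphism $g^i\to h^i$ of $(n-1)$-cubes, where $g^i_S=f_{S\cup\{i\}}$ and $h^i_S=f_S$ for $i\notin S$. Let $\pi_1,\pi_2\colon r^i\to g^i$ be its kernel pair. We omit $i$ when $i=n$. If $f$ is an extension, then so are $h^i$, $g^i$ and $r^i$. Indeed, taking $i=n$, we have $L_{S\cup\{n\}}f=h_S\times_{L_Sh}L_Sg$, and the comparisons of $g$ and $r$ are the composites
\[
g_S\to h_S\times_{L_Sh}L_Sg\to L_Sg,\qquad
g_S\times_{h_S}g_S\to g_S\times_{L_Sh}L_Sg\to L_Sg\times_{L_Sh}L_Sg
\]
of pullbacks of morphisms in $\Ec$.

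Let $K_i$ and $R_i$ be the kernel and the kernel pair of $A\to f_{[n]\setminus\{i\}}$. Put
\[
K=\bigwedge_iK_i=K[l_{[n]}],\qquad R=\bigwedge_iR_i=R[l_{[n]}].
\]
Thus $R=K\rtimes A$ is a split extension of $A$ by $K=0\times K$. Define
\[
\Box(f)=\bigl\{(x_\varepsilon)\in A^{\{0,1\}^n}\ \big|\ (x_\varepsilon,x_{\varepsilon'})\in R_i\text{ if $\varepsilon,\varepsilon'$ differ only in position $i$}\bigr\}.
\]
Write $\one=(1,\dots,1)$. For $n\geq1$, let $j\colon R\to\Box(f)$ send $(a,b)$ to the family which has $b$ at $\one$ and $a$ elsewhere, and put $\iota(k)=j(0,k)$ for $k\in K$. For $n=0$ we put $K=\Box(f)=A$ and $\iota=1_A$.

\begin{definition}
The \emph{commutator} of $f$ is $[f]=[f]_\Fc=\iota^{-1}\bigl(T(\Box(f))\bigr)\leq K$.
\end{definition}

The commutator is functorial in $f$, and equals $T(A)$ when $n=0$. Grouping the vertices in pairs identifies $\Box(f)$ with $\Box(r^i)$, and $\iota(k)$ with $\iota(0,k)$. Therefore
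\begin{equation}\label{rec}
[f]=\{k\mid(0,k)\in[r^i]\}\leq K_i\wedge[g^i],
\end{equation}
where the inequality is induced by $\pi_2$. In other words, $[f]$ is the kernel of the split epimorphism $\pi_1\colon[r^i]\to[g^i]$. This is the recursion which defines the relative commutators in \cite{DEG,EGV,D}.

\begin{lemma}\label{kernel}
If $f$ is an $n$-extension, then $[f]$ is a normal subobject of $A$.
\end{lemma}

\begin{proof}
We may suppose that $n\geq1$. Put $\phi=\eta_{\Box(f)}\circ j$ and
\[
\Sigma=\{(b,b')\in R\mid\phi(b,b)=\phi(b,b')\}.
\]
This is an equivalence relation by (H2), and its class of $0$ is $[f]$. It suffices to show that $\Sigma$ is effective. When $\Ac$ is exact this is automatic.

In general, consider the relation between elements $a$ and pairs $(b,b')$ given by: $a,b,b'$ are $R$-related and $\phi(a,b)=\phi(a,b')$. It holds between $a$ and $(b,b)$ whenever $(a,b)\in R$. By difunctionality, its validity does not depend on the choice of $a$ in the $R$-class of $b$. So it holds exactly when $(a,b)\in R$ and $(b,b')\in\Sigma$.

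Write $l=l_{[n]}\colon A\to L$, and regard $\Sigma$ as an equivalence relation on the object $A$ over $L$. We have just shown that $l^*\Sigma$ is the kernel pair of
\[
\langle\pi_1,\phi\rangle\colon l^*A=R\longrightarrow A\times F(\Box(f)).
\]
Let $D$ be the image of this morphism. Then $D\to A$ lies in $\Ec$, because $\pi_1$ does. The canonical descent datum on $l^*A$ preserves $l^*\Sigma$, and passes to $D$ because regular quotients are stable under pullback. Since $l^*$ is monadic, $R\to D$ is the pullback of a morphism $q$ over $L$ with domain $A$. The subobjects $R[q]$ and $\Sigma$ of $R$ have the same pullback along the regular epimorphism $l$, so they are equal.
\end{proof}

For a normal subobject $N$ of $A$ contained in $K$, let $f/N$ be the cube obtained from $f$ by replacing its top with $A/N$. It is an extension if $f$ is.

\begin{lemma}\label{quotient}
If $N\leq[f]$, then $[f/N]=[f]/N$.
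\end{lemma}

\begin{proof}
The morphism $\Box(f)\to\Box(f/N)$ is a pullback of $A^{2^n}\to(A/N)^{2^n}$. It is therefore a regular epimorphism with kernel $N^{2^n}$. The factor $N$ at the vertex $\one$ lies in $T(\Box(f))$ by assumption. So do the other factors, since the reflections of $\{0,1\}^n$ induce automorphisms of $\Box(f)$. By (H3), $N^{2^n}\leq T(\Box(f))$. Lemma \ref{basic}(1) now shows that $[f]$ is the inverse image of $[f/N]$.
\end{proof}

Normal extensions are defined by the usual induction. A $0$-extension is normal if it lies in $\Fc$, and $F_0=F$. Suppose that the normal $(n-1)$-extensions are reflective, with reflector $F_{n-1}$. An $n$-extension $f\colon g\to h$ is then called \emph{normal} if the naturality square of the unit of $F_{n-1}$ at $\pi_1\colon r\to g$ is a pullback. (We omit the customary monadicity clause, which is automatic in the settings of \cite{DEG,EGV,D}.) The next result shows that the induction never breaks down.

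\begin{proposition}\label{reflection}
An $n$-extension $f$ is normal if and only if $[f]=0$. The normal $n$-extensions are reflective among all $n$-extensions, with $F_n(f)=f/[f]$.
\end{proposition}

\begin{proof}
This is clear for $n=0$. Assume it for $n-1$. The units of $F_{n-1}$ are identities except at the top vertex. By (H4), $f$ is normal precisely when the split epimorphism $[r]\to[g]$ is invertible, and by \eqref{rec} this means that $[f]=0$.

The extension $f/[f]$ exists by Lemma \ref{kernel} and is normal by Lemma \ref{quotient}. Any morphism from $f$ to a normal extension annihilates $[f]$, so it factors uniquely through $f/[f]$.
\end{proof}

\section{The fundamental groups}

Let $n\geq1$. The \emph{Galois group} $\Gal(f)$ of a normal $n$-extension $f$ is the top vertex of the kernel of
\[
\langle F_{n-1}\pi_1,F_{n-1}\pi_2\rangle\colon F_{n-1}(r)\longrightarrow F_{n-1}(g)\times F_{n-1}(g);
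\]
the other vertices of this kernel are zero. By normality, the kernel of $F_{n-1}\pi_1$ at the top vertex is $K_n$. On it, $F_{n-1}\pi_2$ is the canonical morphism $K_n\to A/[g]$. Hence, as in \cite{J4},
\begin{equation}\label{gal}
\Gal(f)\cong K_n\wedge[g].
\end{equation}

\begin{lemma}\label{split}
\begin{enumerate}
\item If $f\colon g\to h$ has a section, then $[f]=K_n\wedge[g]$.
\item If all the vertices of an extension $f$ are projective, then $[f]=K\wedge T(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s$ be a section. The morphism $\langle sf,1\rangle\colon g\to r$ takes $k\in K_n\wedge[g]$ to $(0,k)\in[r]$. Now use \eqref{rec}.

(2) The case $n=0$ is trivial. For $n\geq1$, construct a section by induction on $|S|$. The components $s_{S'}$ with $S'\subsetneq S$, together with the identity of $h_S$, give a morphism $h_S\to h_S\times_{L_Sh}L_Sg$. Let $s_S$ be a lifting of it along $l_{S\cup\{n\}}$. The result follows from (1) and from the statement for $g$.
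\end{proof}

\begin{lemma}\label{homotopy}
Let $u,v\colon f\to f'$ be morphisms of $n$-extensions, with $f'$ normal.
\begin{enumerate}
\item If $u$ and $v$ agree on $h^i$, then they agree on $[g^i]$.
\item If $f$ is a presentation with top $P$, and $u_\emptyset=v_\emptyset$, then $u$ and $v$ agree on $K\wedge T(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $\langle u,v\rangle$ and $\langle u,u\rangle$ are morphisms $g^i\to r'^{\,i}$. So for $x\in[g^i]$ the pairs $(ux,vx)$ and $(ux,ux)$ lie in $[r'^{\,i}]$. The restriction of $\pi_1$ to this object has kernel $[f']=0$, whence $ux=vx$.

(2) By Lemma \ref{split}(2), $K\wedge T(P)\leq[g^i]$ for every $i$. By (1), it suffices to find morphisms $u=w_0,w_1,\dots,w_n=v$ such that $w_{i-1}$ and $w_i$ agree on $h^i$.

For $S\subseteq[n]$, cut $\{0,\dots,n\}$ into intervals, the \emph{$S$-blocks}, by separating $i-1$ from $i$ for each $i\in S$. We define the components $(w_k)_S$ by induction on $|S|$, so that they depend only on the $S$-block of $k$. Put $(w_k)_\emptyset=u_\emptyset$. Let $S\neq\emptyset$. An $S$-block is contained in a single $S'$-block for each $S'\subsetneq S$, so the components already defined determine a morphism $f_S\to L_Sf'$ for each $S$-block. Lift it to $f'_S$, choosing $u_S$ for the block of $0$ and $v_S$ for the block of $n$. These two blocks are different, so the choices do not conflict. If $i\notin S$, then $i-1$ and $i$ lie in the same $S$-block, as required.
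\end{proof}

\begin{theorem}\label{invariant}
If $f$ is an $n$-presentation of $B$ with top $P$, then
\[
\Gal(F_nf)\cong\frac{K\wedge T(P)}{[f]_\Fc}.
\]
Up to canonical isomorphism this object is independent of $f$, and it is functorial in $B$. We call it the \emph{$n$-th fundamental group} $\pi_n(B)$.
\end{theorem}

\begin{proof}
Since $[f]\leq[g]$, Lemma \ref{quotient} gives $[g/[f]]=[g]/[f]$. So \eqref{gal} yields $\Gal(F_nf)\cong(K_n\wedge[g])/[f]$, and $K_n\wedge[g]=K\wedge T(P)$ by Lemma \ref{split}(2).

If $f'$ is an $n$-presentation of $B'$, any morphism $B\to B'$ lifts to a morphism $f\to f'$, by induction on $|S|$. Apply Lemma \ref{homotopy}(2) to the composites $f\to F_nf'$. It shows that the induced morphism between the quotients does not depend on the lifting. Both remaining claims follow.
\end{proof}

\begin{remark}
This definition agrees with the earlier ones.

First, by projectivity, $F_nf$ admits a morphism over $h$ to every normal extension of $h$: it is \emph{weakly universal}. By Lemma \ref{homotopy}(1) and \eqref{gal}, all weakly universal normal extensions of $h$ have the same Galois group. For $n=1$ this is the definition in \cite{J4,DEG}.

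Secondly, for any $n$-extension $e$ and any morphism $B\to e_\emptyset$, a lifting $f\to e$ induces a morphism $\pi_n(B)\to\Gal(F_ne)$, which is independent of the lifting by Lemma \ref{homotopy}(2). These morphisms form a cone whose component at $f$ is the identity. Since $f$ maps to every object of the diagram, the cone is a limit. Thus $\pi_n(B)$ is the value of the pointwise right Kan extension used as a definition in \cite{D}.
\end{remark}

The following result is not needed later. It shows that the Galois groupoid keeps its meaning without admissibility. Recall that a $1$-extension is \emph{trivial} if its naturality square for $\eta$ is a pullback, and \emph{central} if its pullback along some $1$-extension is trivial.

\begin{proposition}\label{galois}
Let $\Ac$ be semi-abelian and $\Ec$ the class of regular epimorphisms. Let $f\colon P\to B$ be a $1$-presentation and $p=F_1f\colon E\to B$. Then $F(R[p])\rightrightarrows F(E)$ is a groupoid. The central extensions of $B$ form a category equivalent to that of the discrete fibrations over this groupoid in $\Fc$ whose component on objects is a regular epimorphism.
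\end{proposition}

\begin{proof}
For a morphism $c\colon C'\to C$, the condition $K[c]\wedge T(C')=0$ is stable under pullback. It holds if $c$ is trivial, and by (H4) it is equivalent to triviality if $c$ is a split epimorphism. If $Z\to F(C)$ is a morphism in $\Fc$ with a section $s$, then the kernel $T(C)\times0$ of $C\times_{F(C)}Z\to Z$ is the image of $T(C)$ under $\langle1,s\eta_C\rangle$, so this projection is a reflection. Consequently $F$ and $\eta_C^*$ form an equivalence between trivial split epimorphisms over $C$ and split epimorphisms over $F(C)$ in $\Fc$, both regarded as full subcategories of slices. By naturality of $\eta$, these equivalences commute with pullback. In particular $F$ preserves pullbacks of the trivial split epimorphism $\pi_1\colon R[p]\to E$, so $F(R[p])$ is a groupoid.

Let $a\colon A\to B$ be central. Since $f$ factors through every regular epimorphism with codomain $B$, we have $K[f^*a]\wedge T(P\times_BA)=0$, and there is a morphism $u\colon P\to A$ over $B$. For $k\in[f]$, the morphism $1\times u\colon R[f]\to P\times_BA$ takes $(0,k)$ into this intersection. So $u$ annihilates $[f]$, and $p^*a$ is split. The kernel $[f]\times0=\langle1,u\rangle([f])$ of $P\times_BA\to E\times_BA$ lies in $T(P\times_BA)$. By Lemma \ref{basic}(1), $K[p^*a]\wedge T(E\times_BA)=0$.

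Thus $a$ is central if and only if $p^*a$ is a trivial split epimorphism. By descent along $p$ and the equivalences above, central extensions correspond to discrete fibrations over $F(R[p])$ in $\Fc$ whose component on objects is a split epimorphism. Finally, every regular epimorphism onto $F(E)\cong F(P)$ in $\Fc$ splits, because $P$ is projective.
\end{proof}

\section{A composite adjunction}\label{composite}

Let $\Bc$ be a second regular-epi reflective subcategory of $\Ac$, with $\Fc\subseteq\Bc$. Denote its reflector by $I$, and write $V(A)=[A,A]_\Bc$ for the kernel of $A\to I(A)$. Then $V\leq T$.

Let $f$ be an $n$-extension with $n\geq1$. Write
\[
\rho\colon\Box(f)\longrightarrow X=I(\Box(f))
\]
for the unit, and put $M=\rho\iota(K)\cong K/[f]_\Bc$. Lemma \ref{basic}(1) gives $T(\Box(f))=\rho^{-1}T(X)$. Hence
\begin{equation}\label{compare}
[f]_\Fc/[f]_\Bc=M\wedge T(X),\qquad\text{whereas}\qquad\cl{([f]_\Bc)}{K}/[f]_\Bc=T(M).
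\end{equation}

For $i\in[n]$, let $e_i$ be the endomorphism of $\Box(f)$ which copies the face $\varepsilon_i=0$ onto the face $\varepsilon_i=1$. The $e_i$ are commuting idempotents, $e_i$ splits through $\Box(g^i)$, and $\iota(K)=\bigwedge_iK[e_i]$. Put $X_0=X$ and $X_k=\bigwedge_{i\leq k}K[I(e_i)]$.

\begin{lemma}\label{tower}
We have $X_n=M$, and for $1\leq k\leq n$ there is a split short exact sequence
\[
0\longrightarrow X_k\longrightarrow X_{k-1}\longrightarrow Z_k\longrightarrow0
\]
in $\Bc$, where $Z_k$ is a subobject of $I(\Box(g^k))$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(2) and induction, $\rho$ maps $\bigwedge_{i\leq k}K[e_i]$ onto $X_k$. The sequence is obtained by splitting the restriction of the idempotent $I(e_k)$ to $X_{k-1}$.
\end{proof}

We can now say exactly when the denominator of \eqref{old} is the correct commutator for \emph{all} extensions. The implication (1)$\Rightarrow$(2) is due to \cite{DEG,D}, under their hypotheses on $I$. A related converse, for Birkhoff subcategories, is in \cite[Section 5]{EG}.

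\begin{proposition}\label{proto}
The following conditions are equivalent:
\begin{enumerate}
\item the restriction of $F$ to $\Bc$ is protoadditive;
\item $[f]_\Fc=\cl{([f]_\Bc)}{K}$ for all $n\geq1$ and all $n$-extensions $f$;
\item the same equality holds for all $1$-extensions.
\end{enumerate}
\end{proposition}

\begin{proof}
Under (1), Lemmas \ref{basic}(3) and \ref{tower} give $T(X_k)=X_k\wedge T(X_{k-1})$ for each $k$. Hence $T(M)=M\wedge T(X)$, which is (2) by \eqref{compare}. Clearly (2) implies (3).

Assume (3), and let $f\colon Y\to Z$ be a split epimorphism in $\Bc$ with kernel $C$. Then $f\in\Ec$, and $[f]_\Bc=0$ because $R[f]\in\Bc$. By Lemma \ref{split}(1), $[f]_\Fc=C\wedge T(Y)$. So $C\wedge T(Y)=T(C)$, and Lemma \ref{basic}(3) applies.
\end{proof}

\section{The generalised Hopf formulae}

We regard $K$ as a subobject of $\Box(f)$ through $\iota$, and of $R=K\rtimes P$ through $k\mapsto(0,k)$. In both objects $[f]_\Bc$ is normal, being an intersection of kernels.

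\begin{theorem}\label{general}
Let $\Fc\subseteq\Bc$ be any regular-epi reflective subcategories of $\Ac$. For every $n\geq1$ and every $n$-presentation $f$ of $B$ with top $P$,
\[
\pi_n(B)\cong\frac{K\wedge\cl{([P,P]_{\Bc})}{P}}{K\wedge\cl{([f]_{\Bc})}{\Box(f)}}.
\]
\end{theorem}

\begin{proof}
We have $[P,P]_\Bc\leq T(P)$ and $\iota([f]_\Bc)\leq T(\Box(f))$. By Lemma \ref{basic}(1), the two closures are $T(P)$ and $T(\Box(f))$. Now apply Theorem \ref{invariant}.
\end{proof}

Together with Proposition \ref{proto}, this contains \eqref{old}. To go further we make a canonical choice of $\Bc$.

\smallskip
\noindent\textbf{Convention.} \emph{For the rest of the article, $\Ac$ is semi-abelian with enough projectives, $\Ec$ is the class of regular epimorphisms, and $\Bc$ is the \emph{Birkhoff hull} of $\Fc$: the full subcategory of all regular quotients of objects of $\Fc$.}

\begin{lemma}\label{hulllemma}
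$\Bc$ is the smallest Birkhoff subcategory containing $\Fc$, and $V(P)=T(P)$ for every projective $P$.
\end{lemma}

\begin{proof}
Let $p\colon P\to A$ be a regular epimorphism with $P$ projective. The object $A/p(T(P))$ is a quotient of $F(P)$, so it lies in $\Bc$. Any morphism from $P$ to an object of $\Bc$ lifts to an object of $\Fc$, and hence annihilates $T(P)$. So $A/p(T(P))$ is the reflection of $A$ into $\Bc$. The remaining assertions are immediate.
\end{proof}

Fix an $n$-presentation $f$ of $B$ with top $P$, keep the notation of Section \ref{composite}, and put $Q=I(P)=F(P)$. The homology object
\[
H=H_{n+1}(B,\Bc)=\frac{K\wedge[P,P]_\Bc}{[f]_\Bc}
\]
is a subobject of $M$. When $\Ac$ is monadic over sets, it is the Barr--Beck homology of $B$ with coefficients in $I$ \cite[Theorem 8.1]{EGV}. Since $I$ and $F$ agree on projectives, it is then also the Barr--Beck homology with coefficients in the functor $F\colon\Ac\to\Bc$.

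\begin{lemma}\label{faces}
Each $I(\Box(g^i))$ lies in $\Fc$, and $T(X)=[f]_\Fc/[f]_\Bc\leq H$.
\end{lemma}

\begin{proof}
Suppose that the first assertion holds. Then each $I(e_i)$ factors through an object of $\Fc$, so $T(X)\leq X_n=M$. The second assertion follows from \eqref{compare}, since $[f]_\Fc\leq K\wedge T(P)=K\wedge V(P)$. If moreover $B$ is projective, Lemma \ref{split}(2) gives
\[
[f]_\Fc=K\wedge T(P)=K\wedge V(P)=[f]_\Bc,
\]
so that $X\in\Fc$.

We now prove the first assertion by induction on $n$. For $n=1$ it says that $Q\in\Fc$. For $n>1$, each $g^i$ is an $(n-1)$-presentation of a projective object, and the preceding argument applies to it.
\end{proof}

Let $R'=R\wedge R[\eta_P]$. The idempotent $e_1\cdots e_n$ restricts along $j$ to $(a,b)\mapsto(a,a)$. By Lemma \ref{basic}(2), the subobjects $\rho j(R')\leq\rho j(R)$ of $X$ are split extensions of $Q$ by $H$ and by $M$, respectively. We denote them by $H\rtimes Q$ and $M\rtimes Q$. In the category of groups, the actions are induced by conjugation in $P$.

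\begin{lemma}\label{semidirect}
The closure $\cl{([f]_\Bc)}{K\rtimes P}$ is the inverse image of $T(M\rtimes Q)$ along $\rho j$.
\end{lemma}

\begin{proof}
The kernel $U$ of $\rho j$ is stable under $(a,b)\mapsto(a,a)$. By (H3) it is the join of $0\times[f]_\Bc$ and of the diagonal copy of $V(P)$. The latter lies in $T(R)$. So the image of $U$ in $R/[f]_\Bc$ lies in $T(R/[f]_\Bc)$. Apply Lemma \ref{basic}(1) to $R/[f]_\Bc\to M\rtimes Q$.
\end{proof}

The next lemma is where admissibility is used.

\begin{lemma}\label{adm}
If $\Fc$ is admissible in $\Bc$, then $T(H\rtimes Q)=T(M\rtimes Q)=T(X)$.
\end{lemma}

\begin{proof}
It suffices to prove that $T(X)\leq T(H\rtimes Q)$. Let
\[
W=\{(x,b)\in\Box(f)\times P\mid(x_\one,b)\in R'\}.
\]
For $(x,b)\in W$, let $x[b]\in\Box(f)$ be obtained from $x$ by replacing $x_\one$ with $b$. Define $\psi\colon W\to X\times X$ and $\chi\colon W\to H\rtimes Q$ by
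\[
\psi(x,b)=\bigl(\rho(x[b]),\rho(x)\bigr),\qquad\chi(x,b)=\rho j(x_\one,b).
\]

Suppose that $\psi(x,b)=0$. Then $V(\Box(f))$ contains $x[b]$ and $x$. By functoriality of $V$ it also contains the constant family with value $x_\one$. View $V(\Box(f))$ as a relation between the coordinates other than $\one$ and the coordinate $\one$. Difunctionality then shows that it contains $j(x_\one,b)$. Hence $\chi(x,b)=0$. By (H1), $\chi$ factors through the image $\Theta$ of $\psi$, giving a morphism
\[
\theta\colon\Theta\longrightarrow H\rtimes Q.
\]

The relation $\Theta$ is reflexive, so it is an equivalence relation on $X$. Taking $x=0$ and $b\in K\wedge T(P)$, we see that $(y,0)\in\Theta$ and $\theta(y,0)=y$ for all $y\in H$. Since $T(X)\leq H$ by Lemma \ref{faces}, (H1) gives $R[\eta_X]\leq\Theta$.

By the definition of $\Bc$, there is a regular epimorphism $z\colon Z\to X$ with $Z\in\Fc$. Let $D=X\times_{F(X)}Z$ be the pullback of $\eta_X$ and $\eta_Xz$. Admissibility says that $T(D)=T(X)\times0$. The morphism
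\[
D\longrightarrow H\rtimes Q,\qquad(y,w)\longmapsto\theta(y,z(w)),
\]
therefore maps $T(D)$ onto $T(X)$. Thus $T(X)\leq T(H\rtimes Q)$.
\end{proof}

\begin{theorem}\label{hull}
Let $\Fc$ be a regular-epi reflective subcategory of $\Ac$ with Birkhoff hull $\Bc$. Let $n\geq1$, and let $f$ be an $n$-presentation of $B$ with top $P$.
\begin{enumerate}
\item There is a natural regular epimorphism $H_{n+1}(B,\Bc)\to\pi_n(B)$, with kernel $T(I(\Box(f)))$.
\item If $\Fc$ is admissible in $\Bc$, then
\[
\pi_n(B)\cong\frac{K\wedge[P,P]_\Bc}{K\wedge\cl{([f]_\Bc)}{K\rtimes P}}\cong\frac{H}{T(H\rtimes Q)}.
\]
\item If $F$ preserves those split short exact sequences in $\Bc$ whose quotient lies in $\Fc$, then
\[
\pi_n(B)\cong\frac{K\wedge[P,P]_\Bc}{\cl{([f]_\Bc)}{K}}.
\]
\item If $\Fc$ is torsion-free in $\Bc$, then the formula in \textup{(3)} holds, and
\[
\pi_n(B)\cong F\bigl(H_{n+1}(B,\Bc)\bigr).
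\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This follows from Theorem \ref{invariant} and Lemmas \ref{hulllemma} and \ref{faces}.

(2) Combine (1) with Lemmas \ref{semidirect} and \ref{adm}.

(3) By Lemma \ref{faces}, the objects $Z_k$ of Lemma \ref{tower} lie in $\Fc$. So $T(X_{k-1})\leq X_k$, and Lemma \ref{basic}(3) gives $T(X_k)=T(X_{k-1})$. Hence $T(M)=T(X)$, and we conclude by (1) and \eqref{compare}.

(4) From $T(X)\leq H\leq M\leq X$ we get
\[
T(X)=TT(X)\leq T(H)\leq T(M)\leq T(X).
\]
So all these subobjects coincide. By (1), $\pi_n(B)\cong H/T(H)$, and the formula in (3) follows from \eqref{compare}.
\end{proof}

The hypothesis of (2) holds whenever $\Fc$ is admissible in some Birkhoff subcategory containing it, and similarly for (4). In particular, the Birkhoff hull need not be known in advance in order to check them.

\section{Examples}

\noindent\textbf{Groups with coefficients in torsion-free soluble groups.}

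\noindent Let $\Ac$ be the category of groups, and let $\Fc$ consist of the groups of derived length at most $d$ with no non-trivial element of finite order. Free soluble groups belong to $\Fc$, so $\Bc$ is the variety $\mathsf{Sol}_d$. For $G\in\Bc$, the subgroup $TT(G)$ is normal in $G$ and the quotient has no torsion. Hence $TT=T$ on $\Bc$.

For any variety of groups $\Bc$, the subgroup $H$ is central in $M$. Indeed, for $k\in K\wedge V(P)$ and $k'\in K$, the element $\iota[k,k']$ is the commutator of the constant family $k$ with $\iota(k')$, and so lies in $V(\Box(f))$. In particular $H$ is abelian, and Theorem \ref{hull}(4) gives, for every group $B$ and all $n,d\geq1$,
\[
\pi_n(B)\cong H_{n+1}(B,\mathsf{Sol}_d)/\text{torsion}.
\]

For $d=1$ this identifies the first example of \cite{DEG} with $H_2(B,\ZZ)$ modulo torsion. For $d\geq2$ the reflector does not satisfy $(*)$. To see this, pull back the split epimorphism $\ZZ\rtimes\ZZ/2\to\ZZ/2$ from the infinite dihedral group along $\ZZ\to\ZZ/2$. The result is the Klein bottle group, which lies in $\Fc$. But $F(\ZZ\rtimes\ZZ/2)$ and $F(\ZZ/2)$ are trivial, so the pullback of the reflections is $\ZZ$. These coefficients are thus covered neither by \cite{DEG} nor by \cite{D}.

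\medskip
\noindent\textbf{Groups with coefficients in metabelian groups without inversions.}

\noindent We give an admissible $\Fc$ for which \eqref{old} fails, whichever Birkhoff subcategory containing $\Fc$ is used. Let $\Fc$ be the quasivariety of metabelian groups satisfying
\[
yxy^{-1}=x^{-1}\ \Longrightarrow\ x=1.
\]

A free metabelian group $Q$ belongs to $\Fc$. Indeed, if $y$ inverts $x$, then $x\in Q'$, since $Q/Q'$ is free abelian, and $x$ is annihilated by $1+y\in\ZZ[Q/Q']$. This ring is a domain, and by Magnus's theorem \cite{M} the module $Q'$ embeds in a free module over it. So $x=1$. The hull $\Bc$ is therefore the variety of metabelian groups.

The subcategory $\Fc$ is admissible in the category of groups. Let $Z\to F(C)$ be a surjection in $\Fc$, and put $D=C\times_{F(C)}Z$. Then $T(D)=N\times1$ for a normal subgroup $N\leq T(C)$ of $C$. The group $C/N$ is metabelian, being a quotient of $F(D)$. If $yxy^{-1}x\in N$, then $x\in T(C)$, so $(x,1)\in D$. Any element of $D$ above $y$ inverts $(x,1)$ modulo $T(D)$, whence $x\in N$. Thus $C/N\in\Fc$ and $N=T(C)$, as required.

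Now take
\[
B=(\ZZ/5)^2\rtimes\ZZ/4,
\]
where a generator $y$ of $\ZZ/4$ acts as multiplication by $2$. Then $B'=(\ZZ/5)^2$, and $y$ acts on $H_2(B',\ZZ)=\Lambda^2B'\cong\ZZ/5$ as multiplication by $4=-1$. Since the orders are coprime,
\[
H_2(B,\ZZ)\cong H_2(\ZZ/4,\ZZ)\oplus H_2(B',\ZZ)_{\ZZ/4}=0.
\]
So $K\wedge P'=[K,P]$ for a free presentation $f\colon P\to B$ with kernel $K$. We have $(K\rtimes P)'=[K,P]\rtimes P'$ and $(K\rtimes P)''=[[K,P],P']\rtimes P''$. It follows that $[f]_\Bc=[K\wedge P',P']$. Hopf's formula for the free presentation $P'\to B'$ now gives
\[
H=\frac{K\wedge P''}{[K\wedge P',P']}\cong H_2(B',\ZZ)\cong\ZZ/5.
\]
A lifting of $y$ inverts $H$. Hence $T(H\rtimes Q)=H$, and $\pi_1(B)=0$ by Theorem \ref{hull}(2).

On the other hand, $M\in\Fc$. Indeed, $M/H$ embeds in $Q$, so an element of $M$ which is inverted by another one lies in $H$; and $H$ is central of odd order. Thus $[f]_\Bc$ is closed in $K$, and the right-hand side of \eqref{old} is $\ZZ/5$.

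Any other Birkhoff subcategory containing $\Fc$ contains $\Bc$. It gives the same numerator $K\wedge T(P)$, and a denominator contained in $[f]_\Bc$. The right-hand side of \eqref{old} then still maps onto $\ZZ/5$, although $\pi_1(B)=0$. This example also shows that in Theorem \ref{hull}(4) one cannot replace ``torsion-free'' by ``admissible''.

\medskip
\noindent\textbf{Group homomorphisms with coefficients in a quasivariety of groups.}

\noindent Finally, we show that Theorem \ref{hull}(2) needs admissibility, so that $\Box(f)$ cannot be avoided in Theorem \ref{general}. The example is modelled on the Brown--Loday computation of $\pi_3(S^2)$ as a tensor square \cite{BL}.

Let $\Ac$ be the category whose objects are group homomorphisms $G_1\to G_0$, and identify a group $G$ with $1\to G$. Let $\Fc$ be the quasivariety of groups satisfying
\[
[[x,y],x]=[[x,y],y]=1\ \Longrightarrow\ [x,y]=1.
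\]
It contains the free groups and the abelian groups. Its hull $\Bc$ is thus the category of groups, and $I$ takes a homomorphism to its cokernel.

Let $B=(\ZZ\to1)$. Let $\Phi$ be the free group on $b$ and $c$, and let $P=(\ZZ\to\Phi)$ send the generator to $bc$. This object is projective, since $\{bc,b\}$ is a basis of $\Phi$. Define a square $f$ with top $P$ and base $B$, whose other two vertices are the projective object $1_\ZZ$. All its edges are identities on domains. On codomains, the edges leaving $P$ in directions $1$ and $2$ are the exponent sums $\beta$ of $b$ and $\alpha$ of $c$, respectively. As $\langle\beta,\alpha\rangle\colon\Phi\to\ZZ^2$ is surjective, $f$ is a $2$-presentation.

Here $K=\Phi'$ and $Q\cong\ZZ$, so $H=M$. Let $G\leq\Phi^4$ be the codomain of $\Box(f)$, and let $\Delta\colon\Phi\to G$ be the diagonal. Then $X$ is the quotient of $G$ by the normal closure of $\Delta(bc)$. Define $u,v\in G$ by
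\[
u_\varepsilon=c^{\varepsilon_1},\qquad v_\varepsilon=b^{\varepsilon_2},
\]
so that $[u,v]=\iota[c,b]$. In $G$, the element $\Delta c$ commutes with $u$, and $\Delta b$ commutes with $v$. In $X$ we have $\Delta b=(\Delta c)^{-1}$, so $\Delta\Phi$ centralises both $u$ and $v$ there. Since $\iota(K)$ is generated by the $\Delta\Phi$-conjugates of $[u,v]$, the group $M$ is generated by $[u,v]$, and $M\rtimes Q$ is abelian.

The elements $u$ and $v$ act on $\iota(K)$ in the same way as $\Delta c$ and $\Delta b$. Hence they centralise $[u,v]$ in $X$. By the definition of $\Fc$, it follows that $[u,v]\in T(X)$, and Theorem \ref{hull}(1) gives $\pi_2(B)=0$.

It remains to see that $M\neq0$. Give $\ZZ^3$ the Heisenberg product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),
\]
and let $(\alpha,\beta,\gamma)\colon\Phi\to\ZZ^3$ be the homomorphism sending $c$ to $(1,0,0)$ and $b$ to $(0,1,0)$. For $x\in G$, the integer $\alpha(x_\varepsilon)$ depends only on $\varepsilon_1$, and $\beta(x_\varepsilon)$ only on $\varepsilon_2$. Therefore
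\[
x\longmapsto\Bigl(\alpha(x_{11})-\alpha(x_{00}),\ \beta(x_{11})-\beta(x_{00}),\ \sum_\varepsilon(-1)^{\varepsilon_1+\varepsilon_2}\gamma(x_\varepsilon)\Bigr)
\]
is a homomorphism from $G$ to the Heisenberg group. It annihilates $\Delta\Phi$ and sends $[u,v]$ to $(0,0,\pm1)$. So $H=M\cong\ZZ$.

Since $M\rtimes Q\in\Fc$, Lemma \ref{semidirect} shows that both quotients in Theorem \ref{hull}(2) are isomorphic to $\ZZ$, whereas $\pi_2(B)=0$.

\begin{thebibliography}{99}

\bibitem{AV} F.~Afsa and T.~Van der Linden, \emph{Higher \v Cech derived functors via Galois theory}, arXiv:2610.32507 (2026).

\bibitem{BB} F.~Borceux and D.~Bourn, \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Kluwer, 2004.

\bibitem{BG} D.~Bourn and M.~Gran, \emph{Torsion theories in homological categories}, J. Algebra 305 (2006), 18--47.

\bibitem{BE} R.~Brown and G.~J.~Ellis, \emph{Hopf formulae for the higher homology of a group}, Bull. London Math. Soc. 20 (1988), 124--128.

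\bibitem{BL} R.~Brown and J.-L.~Loday, \emph{Van Kampen theorems for diagrams of spaces}, Topology 26 (1987), 311--335.

\bibitem{CE} M.~Culot and T.~Everaert, \emph{The first \v Cech derived functor}, arXiv:2610.24720 (2026).

\bibitem{DIP} G.~Donadze, N.~Inassaridze and T.~Porter, \emph{$n$-Fold \v Cech derived functors and generalised Hopf type formulas}, K-Theory 35 (2005), 341--373.

\bibitem{D} M.~Duckerts-Antoine, \emph{Fundamental group functors in descent-exact homological categories}, Adv. Math. 310 (2017), 64--120; arXiv:1604.03287.

\bibitem{DE} M.~Duckerts-Antoine and T.~Everaert, \emph{A classification theorem for normal extensions}, arXiv:1604.02604.

\bibitem{DEG} M.~Duckerts-Antoine, T.~Everaert and M.~Gran, \emph{A description of the fundamental group in terms of commutators and closure operators}, J. Pure Appl. Algebra 216 (2012), 1837--1851; arXiv:1410.3218.

\bibitem{Ev} T.~Everaert, \emph{Higher central extensions and Hopf formulae}, J. Algebra 324 (2010), 1771--1789.

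\bibitem{EGoV} T.~Everaert, J.~Goedecke and T.~Van der Linden, \emph{Resolutions, higher extensions and the relative Mal'tsev axiom}, J. Algebra 371 (2012), 132--155.

\bibitem{EG} T.~Everaert and M.~Gran, \emph{Protoadditive functors, derived torsion theories and homology}, J. Pure Appl. Algebra 219 (2015), 3629--3676.

\bibitem{EGV} T.~Everaert, M.~Gran and T.~Van der Linden, \emph{Higher Hopf formulae for homology via Galois Theory}, Adv. Math. 217 (2008), 2231--2267.

\bibitem{J} G.~Janelidze, \emph{Pure Galois theory in categories}, J. Algebra 132 (1990), 270--286.

\bibitem{J4} G.~Janelidze, \emph{Galois groups, abstract commutators, and Hopf formula}, Appl. Categ. Structures 16 (2008), 653--668.

\bibitem{M} W.~Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. 40 (1939), 764--768.

\bibitem{RV} D.~Rodelo and T.~Van der Linden, \emph{Higher central extensions and cohomology}, Adv. Math. 287 (2016), 31--108.

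\end{thebibliography}

\end{document}
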